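\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dmi}{\mathrm{DMI}}
\newcommand{\vmi}{\mathrm{VMI}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\low}[1]{{\downarrow}#1}

\title{A Short Proof of the Volume Mutual Information Theorem\\ for Multi-task Peer Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When people answer many similar questions whose answers cannot be checked (e.g.\ Is this film funny? Y/N), peer prediction rewards them by comparing their reports. Kong (2021) built a family of such mechanisms that make honesty a dominant strategy and need only finitely many questions. They rest on her theorem that Volume Mutual Information (VMI) is information-monotone, is proportional to a power of the determinant when the density is uniform, and yields polynomials when the density is polynomial. This work gives
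\begin{itemize}
\item a short, self-contained proof of the whole theorem, whose only computation is the determinant of a block diagonal matrix;
\item a shorter proof that VMI-Mechanisms approach the optimal effort incentives.
\end{itemize}
The observation behind the first proof is that all the sets whose volumes matter are parallel to one linear space, and multiplication by a joint distribution maps that space to itself.
\end{abstract}

\section{Introduction}

A platform that collects opinions on films or restaurants usually has nothing to check them against. Peer prediction pays each participant by comparing her reports with those of a peer. We would like honesty to be her best strategy whatever the peer does (dominant truthfulness), and we would like finitely many tasks to suffice (practicality).

Both goals are met by paying, in expectation, a polynomial in the joint distribution $U$ of the reports that never increases when a participant garbles her signal. The first example was $(\det U)^2$ \cite{K20}. Kong \cite{K21} then found a whole family, Volume Mutual Information (VMI), by measuring the weighted volume of the set of all garblings of $U$. Such a volume is clearly monotone. The work in her main theorem lies in computing it.

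Her proof embeds a region of $\mathbb{R}^{C(C-1)}$ into $\mathbb{R}^{C^2}$, where $C$ is the number of choices, and applies the area formula. Vectorization expresses the embedding as a Kronecker product. Three rules for Kronecker products reduce its Gram determinant to a smaller determinant, which is evaluated by elimination and induction. This work provides
\begin{itemize}
\item a proof of the same theorem that needs none of these steps (Section~\ref{sec:vmi});
\item a shorter route to her second theorem, on approximately optimal VMI-Mechanisms, which also removes its rationality requirement on the thresholds (Section~\ref{sec:opt}).
\end{itemize}

The idea is to compare the garblings of $U$ directly with the set of stochastic matrices. Both sets lie in translates of the space $Z$ of matrices with zero column sums, and right multiplication by $U$ maps $Z$ \emph{to itself}. The volume factor is therefore an ordinary determinant, which may be computed in any coordinates, orthonormal or not. In row coordinates the map consists of $C-1$ copies of $U$.

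For the second theorem, we bound the Dirichlet density above and below by powers of a function with a single peak. One estimate then replaces the original case analysis, which uses Dirichlet integrals, Dirichlet moments, Markov's inequality and weak convergence.

\subsection{Related Work}

Miller, Resnick and Zeckhauser \cite{MRZ05} introduce peer prediction for a single task with a known prior. Dasgupta and Ghosh \cite{DG13} move to multiple binary tasks, and Shnayder et al.\ \cite{SAFP16} treat more than two choices. Kong and Schoenebeck \cite{KS19} derive dominant truthfulness from monotonicity under garbling, the order of Blackwell \cite{B53}. Kong \cite{K20} makes this practical with Determinant Mutual Information (DMI).

The closest work is Kong \cite{K21}; see also the journal article \cite{K24}. The definition of VMI and the two theorems proved here are hers. So are the parametrization of garblings by stochastic matrices, the deletion of the redundant last row, and the termwise integration of a polynomial density. Identity~\eqref{eq:main} appears, in coordinates, inside her proof. Our contribution is a shorter derivation of that identity and of the limit in Lemma~\ref{lem:dir}. The incentive arguments in Lemma~\ref{lem:mech} and Theorem~\ref{thm:opt} follow hers, and are included so that nothing has to be imported. The two tools are classical: the Jacobian of matrix multiplication \cite[Section~2.1]{M82}, and the concentration of high powers of a peaked function, as in Laplace's method and Landau's proof of the Weierstrass theorem \cite{L08}.

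More recent work studies the limits of polynomial measures. For binary reports and measures monotone on both sides, Aznag et al.\ \cite{A26} show that $\dmi^2$ is unique up to scale with four or five samples, but not with six. Kong \cite{K26} shows that every monotone polynomial measure on square matrices that vanishes at independence has a factor $(\det U)^2$. We use neither result. Our comparison of proofs is with the arXiv text of \cite{K21}. We know of no shorter proof than the one below, but we have not examined the full texts of \cite{K24,A26,K26}.

\subsection{Multi-task Peer Prediction and Mutual Information}

Fix $C\ge2$. Let $L$ be the set of $C\times C$ joint distribution matrices, and let $\St$ be the set of $C\times C$ column-stochastic matrices.

\paragraph{Multi-task Peer Prediction} On each task Alice and Bob receive a pair of signals with distribution $U\in L$, independently across tasks. Rows correspond to Alice. They apply report strategies $S_A,S_B\in\St$ to every task, so their reports have distribution $S_AUS_B^\top$. A strategy is \emph{uninformative} if all its columns are equal.

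A mechanism is \emph{dominantly truthful} if honesty maximizes each participant's expected payment against every strategy of the peer, and strictly beats every uninformative strategy against an honest peer. As in \cite{K21}, strictness is required only for \emph{informative} priors, those under which both honest participants have positive expected payment. The mechanism is \emph{prior-independent} if one payment rule has this guarantee for all priors, and \emph{practical} if it uses finitely many tasks.

\begin{definition}[Information-monotonicity]
Write $U'\preceq U$ if $U'=TU$ for some $T\in\St$. A function $M$ on $L$ is \emph{information-monotone} if $U'\preceq U$ implies $M(U')\le M(U)$.
\end{definition}

This is the data processing inequality. Indeed, if $X'$ is independent of $Y$ given $X$, then $U_{X',Y}=TU_{X,Y}$, where $T$ is the conditional distribution of $X'$ given $X$.

We write $\dmi(U):=|\det U|$. We call $M$ a \emph{degree $d$ polynomial} if it agrees on $L$ with a polynomial of degree at most $d$ in the entries. Since the entries sum to one, a nonzero such $M$ also agrees on $L$ with a homogeneous polynomial of degree exactly $d$.

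\begin{lemma}\label{lem:mech}
Let $M_A,M_B$ be information-monotone degree $d$ polynomials that vanish on independent distributions. With $d$ or more tasks, there is a dominantly truthful, prior-independent mechanism whose expected payments are $M_A(\hat U)$ and $M_B(\hat U^\top)$ when the reports have distribution $\hat U$.
\end{lemma}

\begin{proof}
In each payment polynomial, replace every monomial $\hat u_{i_1j_1}\cdots\hat u_{i_kj_k}$ by the indicator that the reports on task $t$ are $(i_t,j_t)$ for all $t\le k$. The tasks are independent, so the expectations are as stated. Alice receives $M_A(S_AUS_B^\top)\le M_A(US_B^\top)$. An uninformative $S_A$ makes the reports independent and earns her zero, while honesty against an honest Bob earns a positive amount under an informative prior. Bob's case is the transpose.
\end{proof}

\section{Volume Mutual Information}\label{sec:vmi}

This section recalls the definition of VMI, states Kong's theorem and proves it.

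\subsection{The Definition and the Theorem}

Let $Z$ be the space of real $C\times C$ matrices whose columns sum to zero. It has dimension $C(C-1)$. Let $\mu$ be the $C(C-1)$-dimensional Hausdorff measure on $\mathbb{R}^{C\times C}$. All we use about $\mu$ is that it is translation invariant and that on $Z$ it is ordinary Euclidean volume. The set $\St$ is compact and has nonempty interior in $I+Z$, so $\kappa:=\mu(\St)$ is positive and finite.

\begin{definition}[Volume Mutual Information \cite{K21}]
The \emph{lower set} of $U\in L$ is $\low{U}:=\{TU:T\in\St\}$. A \emph{density} is a non-negative function $w$ on $L$ that is integrable on every lower set. Put
\[
\vmi^w(U):=\int_{\low{U}}w\,d\mu .
\]
\end{definition}

\begin{theorem}[Kong \cite{K21}]\label{thm:vmi}
For every density $w$, the function $\vmi^w$ is non-negative, information-monotone, and zero on independent distributions. In addition:
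\begin{description}
\item[Uniform density] If $w=1$, then $\vmi^w=\kappa\cdot\dmi^{C-1}$.
\item[Polynomial density] If $w$ is a degree $d_w$ polynomial, then each of the following is an information-monotone polynomial:
\begin{itemize}
\item $\vmi^w$ for odd $C$, of degree $d_w+C(C-1)$;
\item $\dmi\cdot\vmi^w$ for even $C$, of degree $d_w+C^2$;
\item $(\vmi^w)^2$ for every $C$, of degree $2(d_w+C(C-1))$.
\end{itemize}
\end{description}
\end{theorem}

\begin{corollary}\label{cor:main}
Every polynomial density yields a practical, dominantly truthful, prior-independent mechanism.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mech} to any of the polynomials in Theorem~\ref{thm:vmi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vmi}}

\begin{lemma}\label{lem:main}
If $\det U=0$, then $\vmi^w(U)=0$. Otherwise,
\begin{equation}\label{eq:main}
\vmi^w(U)=|\det U|^{C-1}\int_{\St}w(TU)\,d\mu(T).
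\end{equation}
\end{lemma}

\begin{proof}
If the columns of $X$ sum to zero, so do those of $XU$. Thus $X\mapsto XU$ is a linear map from $Z$ to itself. Use the first $C-1$ rows as coordinates on $Z$. The map multiplies each of these rows by $U$, so it is block diagonal with determinant $(\det U)^{C-1}$.

Up to translations, this is the map $T\mapsto TU=U+(T-I)U$ from $I+Z$ to $U+Z$, which sends $\St$ onto $\low{U}$. If $\det U\ne0$, then \eqref{eq:main} is the linear change of variables formula. If $\det U=0$, then $\low{U}$ lies in a proper affine subspace of $U+Z$ and has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vmi}]
Products of stochastic matrices are stochastic, so $\low{(TU)}\subseteq\low{U}$. Since $w\ge0$, this gives $0\le\vmi^w(TU)\le\vmi^w(U)$. An independent distribution has rank one, so $\vmi^w$ vanishes there by Lemma~\ref{lem:main}. With $w=1$ the lemma gives $\vmi^w=\kappa\cdot\dmi^{C-1}$; in particular $\dmi$ is monotone.

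If $w$ is a degree $d_w$ polynomial, then so is $g(U):=\int_\St w(TU)\,d\mu(T)$: expand in the entries of $U$ and integrate the coefficients. By Lemma~\ref{lem:main}, the three listed functions are
\[
(\det U)^{C-1}g(U)\quad(C\text{ odd}),\qquad
(\det U)^{C}g(U)\quad(C\text{ even}),\qquad
(\det U)^{2C-2}g(U)^2 .
\]
They have the stated degrees because $\det U$ has degree $C$. Each is monotone, being a product of non-negative monotone functions.
\end{proof}

This completes the proof. The convention on degrees cannot be sharpened to the \emph{least} degree of a representing polynomial: by \eqref{eq:main} and the symmetry between the rows of $T$, the density $1+x_{11}-x_{21}$ has the same VMI as the density $1$.

The identity also shows quickly that the family goes beyond DMI, for every $C$.

\begin{example}
Take $w(x)=x_{11}^2$. Under the probability measure $\mu/\kappa$ on $\St$, the entries of the first row of $T$ are independent, with mean $1/C$ and a common variance $\sigma^2>0$. Hence
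\[
\vmi^w(U)=\kappa\,|\det U|^{C-1}\Big(\frac1{C^2}\Big(\sum_k u_{k1}\Big)^2+\sigma^2\sum_k u_{k1}^2\Big).
\]
Let $U=\frac1C\operatorname{diag}(N,I_{C-2})$, where $N$ is one of the noise matrices
$\left[\begin{smallmatrix}1&.4\\0&.6\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}.8&.2\\.2&.8\end{smallmatrix}\right]$ from \cite{K21}.
The two choices have the same nonzero determinant and the same column sums, but different values of $\sum_ku_{k1}^2$. So none of the resulting polynomials is a function of $\dmi$.
\end{example}

\section{Optimizing Multi-task Peer Prediction}\label{sec:opt}

We now turn to the second theorem of \cite{K21}, in which signals are costly to obtain.

\paragraph{Effort Strategy Model} Fix $U_G\in L$. Alice and Bob choose noise matrices $N_A,N_B$ from finite subsets of $\St$, at costs $e_A(N_A),e_B(N_B)$. Their signals then have distribution $U=N_AU_GN_B^\top$, and they report honestly. The costs are continuous non-negative functions on $\St$ with $e_i(TN)\le e_i(N)$ for all $T,N\in\St$. The requester's value $v$ is a continuous information-monotone function on $L$. A participant's utility is her expected payment minus her cost. The requester's utility is $v(U)$ minus the expected payments.

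\paragraph{Optimization Goal} A requester who covers both costs can obtain at most
\[
v^*:=\max_{N_A,N_B}\big(v(N_AU_GN_B^\top)-e_A(N_A)-e_B(N_B)\big).
\]
Let $(N_A^*,N_B^*)$ attain the maximum, with costs $e_A^*,e_B^*$ and distribution $U^*$. A profile is a \emph{$\delta$-equilibrium} if neither participant gains more than $\delta$ by changing her effort. As in \cite{K21}, we assume that $\det U^*\ne0$ and that the participants select a $\delta$-equilibrium maximizing the smaller of their two utilities.

\subsection{Approximating a Threshold}

Let $Q\in L$ have positive entries, and let $\Sigma:=L\cap(Q+Z)$ be the slice of distributions with the same column sums as $Q$. For large $\alpha$, choose exponents with $\alpha q_{ij}-1\le k_{ij}\le\alpha q_{ij}$, and put
\[
w_\alpha(x):=c_\alpha\prod_{i,j}x_{ij}^{k_{ij}},\qquad\text{with $c_\alpha$ chosen so that }\int_\Sigma w_\alpha\,d\mu=1 .
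\]
The choice $k_{ij}=\alpha q_{ij}-1$ gives Kong's Dirichlet density.

\begin{lemma}\label{lem:dir}
Fix $U\in L$ and let $\alpha\to\infty$. If $Q\notin\low{U}$, then $\vmi^{w_\alpha}(U)\to0$. If $Q\in\low{U}$, then $\vmi^{w_\alpha}(U)\le1$, and it tends to $1$ when $Q$ is an interior point of $\low{U}$ in $Q+Z$.
\end{lemma}

The proof is one estimate, given in Appendix~\ref{app:proofs}.

\subsection{Approximately Optimal VMI-Mechanisms}

Fix $\epsilon>0$. Take any $R_A,R_B\in\St$ with positive entries such that
\[
v(R_AU^*)\ge v(U^*)-\epsilon,\qquad
e_A(R_AN_A^*)\ge e_A^*-\epsilon,\qquad
e_B(R_BN_B^*)\ge e_B^*-\epsilon .
\]
By continuity, all positive stochastic matrices close enough to $I$ qualify. The thresholds are $Q_A:=R_AU^*$ and $Q_B:=R_BU^{*\top}$. Since $U^*$ is invertible and $R_A,R_B$ are interior points of $\St$, the thresholds have positive entries and are interior points of $\low{U^*}$ and $\low{U^{*\top}}$, respectively. Every threshold allowed in \cite{K21} has this form.

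Let $\phi_\alpha,\psi_\alpha$ be the densities $w_\alpha$ for $Q_A,Q_B$, with the integer exponents $k_{ij}=\lceil\alpha q_{ij}\rceil-1$. These are Kong's densities when $\alpha Q_A$ and $\alpha Q_B$ are integer matrices. Rounding also covers the case where $U^*$ has an irrational marginal, in which rational thresholds do not exist.

Put $r=1$ for odd $C$ and $r=2$ for even $C$. Consider the mechanism of Lemma~\ref{lem:mech} with expected payments
\[
\mathcal P_A(U):=(e_A^*+\epsilon)\,\vmi^{\phi_\alpha}(U)^r,\qquad
\mathcal P_B(U):=(e_B^*+\epsilon)\,\vmi^{\psi_\alpha}(U^\top)^r .
\]

\begin{theorem}[Kong \cite{K21}]\label{thm:opt}
Let $\delta>\epsilon>0$. For all sufficiently large $\alpha$, this mechanism is practical, dominantly truthful and prior-independent, and every selected $\delta$-equilibrium gives the requester utility at least $v^*-4\epsilon$. When $\alpha Q_A$ and $\alpha Q_B$ are integer matrices, $r(\alpha-C)$ tasks suffice.
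\end{theorem}

\begin{proof}
Both densities are polynomials of degree less than $\alpha$, and of degree $\alpha-C^2$ in the integer case. Theorem~\ref{thm:vmi} and Lemma~\ref{lem:mech} give the reporting guarantees and the number of tasks.

There are finitely many effort profiles, so Lemma~\ref{lem:dir} gives, uniformly over them,
\[
\mathcal P_A(U)\le e_A^*+\epsilon+o(1),\qquad
\mathcal P_A(U)=o(1)\ \text{ unless }U\succeq Q_A,\qquad
\mathcal P_A(U^*)=e_A^*+\epsilon-o(1).
\]
The same holds for Bob, with transposes. At $(N_A^*,N_B^*)$ each participant therefore has utility $\epsilon-o(1)$.

Suppose Alice deviates to $N$. If $NU_GN_B^{*\top}\not\succeq Q_A$, her utility is at most $o(1)$. Otherwise, cancelling the invertible matrix $U_GN_B^{*\top}$ gives $TN=R_AN_A^*$ for some $T\in\St$. Her cost is then at least $e_A^*-\epsilon$, and her utility is at most $2\epsilon+o(1)$. So she gains at most $\epsilon+o(1)<\delta$. The same argument applies to Bob, and $(N_A^*,N_B^*)$ is a $\delta$-equilibrium.

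A selected $\delta$-equilibrium must therefore give Alice utility at least $\epsilon-o(1)$. For large $\alpha$ this forces $U\succeq Q_A$, and so $v(U)\ge v(U^*)-\epsilon$. The payments total at most $e_A^*+e_B^*+2\epsilon+o(1)$. The requester keeps at least $v^*-3\epsilon-o(1)\ge v^*-4\epsilon$.
\end{proof}

\section{Conclusion and Discussion}

Kong's theorem on VMI follows from one change of variables within a single linear space. The exponent $C-1$ counts the free rows of a stochastic matrix, and the remaining factor is the integral of the density over all garblings. Her optimization theorem needs one further estimate, which says that a high power of a peaked function concentrates at its peak.

We have kept her model, in which a participant uses the same report strategy on every task. Frongillo \cite{F26} shows that honesty remains a best response in the DMI-Mechanism against a consistent peer even when reports may depend on all tasks at once. We do not address that stronger property for VMI-Mechanisms.

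\appendix

\section{Additional proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:dir}]
Let $f(x):=\prod_{i,j}x_{ij}^{q_{ij}}$. The weighted AM--GM inequality gives $f(x)/f(Q)\le\sum_{i,j}x_{ij}=1$ on $L$, with equality only at $x=Q$. Put $m:=1/\min_{i,j}q_{ij}$ and take $\alpha>m$. Since $(\alpha-m)q_{ij}\le k_{ij}\le\alpha q_{ij}$ and all entries lie in $[0,1]$, we have
\[
f^{\alpha}\le w_\alpha/c_\alpha\le f^{\alpha-m}\quad\text{on }L.
\]

Let $K\subseteq L$ be compact, with $\mu(K)<\infty$ and $Q\notin K$. Choose $0<a<b<f(Q)$ with $f\le a$ on $K$. The set $B:=\{x\in\Sigma:f(x)>b\}$ contains a neighborhood of $Q$ in $Q+Z$, so $\mu(B)>0$. Therefore
\[
\int_Kw_\alpha\,d\mu
=\frac{\int_Kw_\alpha\,d\mu}{\int_\Sigma w_\alpha\,d\mu}
\le\frac{\mu(K)\,a^{\alpha-m}}{\mu(B)\,b^{\alpha}}\longrightarrow0 .
\]

If $Q\notin\low{U}$, take $K=\low{U}$, which has finite measure because it is a compact subset of $U+Z$. If $Q\in\low{U}$, then $\low{U}\subseteq\Sigma$, because garbling preserves column sums. Hence $\vmi^{w_\alpha}(U)\le1$. If moreover $Q$ is an interior point, take $K$ to be $\Sigma$ with the interior of $\low{U}$ removed. Then $\vmi^{w_\alpha}(U)\ge1-\int_Kw_\alpha\,d\mu\to1$.
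\end{proof}

\end{document}
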